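\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\sint}[1]{\int_{#1}^{S}}
\newcommand{\NT}{N^{1,p}_{TC}}
\newcommand{\NH}{\mathcal{N}^{1,p}_{\widehat{TC}}}
\newcommand{\NTpre}{\tilde{N}^{1,p}_{TC}}
\newcommand{\NHpre}{\tilde{\mathcal{N}}^{1,p}_{\widehat{TC}}}

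\title[Test curve characterizations of Sobolev spaces]
{A Short Proof of the Test Curve Characterizations of Haj{\l}asz--Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'orka and Kurowski characterized the Haj{\l}asz--Sobolev space by upper
gradient inequalities along curves with jumps. We give a short, self-contained
proof of their theorem. The main step is to cut a curve once, at a random
point, and to observe that this halves the error of the trapezoid rule on
average. The argument replaces their constant $76$ by the optimal constant $2$.
It also shows that their Newtonian characterizations hold for every Borel
regular measure, and that in their Ambrosio--Gigli--Savar\'e-like
characterization doubling can be weakened to separability and
$\sigma$-finiteness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

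Let $(X,d,\m)$ be a metric measure space. A function $f\in L^p(\m)$ lies in the
space $M^{1,p}(X)$ of Haj{\l}asz \cite{H96} if some nonnegative $g\in L^p(\m)$
satisfies
\begin{equation}\label{eq:H}
    |f(x)-f(y)|\le \bigl(g(x)+g(y)\bigr)\,d(x,y)
\end{equation}
for all $x,y$ outside a null set. The Newtonian space of Shanmugalingam
\cite{Sh} is defined instead by the inequality
$|f(\gamma(1))-f(\gamma(0))|\le\int_\gamma g$ along almost every rectifiable
curve, in the sense of modulus. In the approach of Ambrosio, Gigli and Savar\'e
\cite{AGS}, this inequality is integrated against test plans. When $X$ has few
curves, these two spaces can be much larger than $M^{1,p}(X)$.

G\'orka and Kurowski \cite{GK} discovered that the difference disappears if
curves may jump, and a jump from $x$ to $y$ contributes
$\frac12(g(x)+g(y))\,d(x,y)$ to the integral of $g$. With this symmetrized
integral $\sint{\gamma}g$ they defined two Newtonian spaces, $\NT(X)$ and
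$\NH(X)$, and an Ambrosio--Gigli--Savar\'e-like space $G^{1,p}(X)$. Their main
theorem \cite[Section 7]{GK} identifies the first two with $M^{1,p}(X)$ when
$\m$ is Borel regular and $\sigma$-finite, and all three when $\m$ is Borel
regular and doubling.

The difficult step is to pass from \eqref{eq:H} to an inequality along curves.
For continuous curves this goes back to \cite[Lemma 4.7]{Sh}. Haj{\l}asz
\cite[Theorem 8.6]{H03} and Jiang, Shanmugalingam, Yang and Yuan \cite{JSYY}
argue by differentiating along the curve, and \cite{JSYY} obtains the constant
$4$ for general $f$ by means of Lipschitz extensions. Caputo and Cavallucci
\cite{CC} compare trapezoid sums with integrals along continuous curves, using
the randomly shifted Riemann sums of Doob. For curves with jumps, the only proof
we know is that of \cite{GK}. It splits the curve at successively smaller jumps,
subdivides what remains into pieces of comparable variation, and selects a good
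point in every piece. The resulting constant is $76$.

Our proof rests on the following observation. Suppose that $g$ is bounded, and
put
\[
    T(\gamma)=\bigl(g(\gamma(0))+g(\gamma(1))\bigr)V(\gamma),
    \qquad I(\gamma)=2\sint{\gamma}g,
\]
where $V(\gamma)$ is the variation of $\gamma$. If \eqref{eq:H} holds
everywhere, then $T(\gamma)$ bounds the increment of $f$ along $\gamma$, and we
want to replace it by $I(\gamma)$. Cut $\gamma$ into two curves $\gamma'$ and
$\gamma''$ at a time chosen at random according to variation. If a jump occurs
at that time, toss a fair coin to decide which piece receives it. Then
\[
    \mathbb{E}\bigl[T(\gamma')+T(\gamma'')\bigr]
    =\tfrac12T(\gamma)+\tfrac12I(\gamma),
    \qquad I(\gamma')+I(\gamma'')=I(\gamma).
\]
So the bound $T$ improves itself to $2^{-n}T+(1-2^{-n})I$ for every $n$. No
differentiation, arc-length parametrization or ordering of jumps is needed.

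The main result, Theorem \ref{thm:main}, contains all parts of the theorem of
G\'orka and Kurowski, under weaker hypotheses and with equality of norms up to a
normalization. We use no result of \cite{GK}, and we also prove the
measurability statements on which the definitions depend. The definitions, and
the idea of testing with two-point curves and products of measures, come from
\cite{GK}. The reduction to bounded $g$ comes from \cite{JSYY} and is also used
in \cite{GK}. Our treatment of exceptional families and null sets adapts
standard arguments from \cite{Fu, KM, Sh, JSYY}. We have not found the halving
argument in the literature.

Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:curves} we
describe the symmetrized integral and the cutting of curves, and in Section
\ref{sec:topology} we settle measurability. The three spaces are recalled in
Section \ref{sec:spaces}. Section \ref{sec:hajlasz} contains the halving
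argument, and Section \ref{sec:comparison} completes the proof of the main
theorem.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation}\\
Throughout, $(X,d)$ is a metric space, $p\in[1,\infty)$, and $\m$ is a measure on
a $\sigma$-algebra containing the Borel sets of $X$. We write $\|\cdot\|_p$ for
the norm of $L^p(\m)$, and we set $0\cdot\infty=0$. The measure is \emph{Borel
regular} if every measurable set lies in a Borel set of the same measure. It is
\emph{doubling} if balls have finite positive measure and
$\m(B(x,2r))\le C\m(B(x,r))$ for a fixed $C$. A doubling measure is
$\sigma$-finite. It also forces $X$ to be separable, because a ball cannot
contain uncountably many disjoint balls of positive measure.

Besides basic integration theory, we use two classical facts.
\begin{itemize}
    \item (McShane \cite{Mc}) A real $K$-Lipschitz function on a subset of $X$
    has a $K$-Lipschitz extension to $X$.
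    \item (Monotone class theorem, see \cite[Section 11]{Ke}) If a vector space
    of bounded real functions on $X$ contains the bounded continuous functions
    and is closed under uniformly bounded pointwise limits, then it contains all
    bounded Borel functions.
\end{itemize}

\section{Curves of bounded variation}\label{sec:curves}

\begin{definition}[Test curves]
For $\gamma\colon[0,1]\to X$, let $V_\gamma(t)$ be the supremum of the sums
$\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions of $[0,t]$, and let
$V(\gamma)=V_\gamma(1)$. We call $\gamma$ a \emph{test curve} if
$V(\gamma)<\infty$, $\gamma$ is right-continuous, its left limits $\gamma(t^-)$
exist on $(0,1]$, and $\gamma(1^-)=\gamma(1)$. The set of test curves is denoted
by $TC$, and $TC^+=\{\gamma\in TC: V(\gamma)>0\}$. We put $\gamma(0^-)=\gamma(0)$
and $V_\gamma(0^-)=0$. The \emph{reversal} of $\gamma$ is
$\rev\gamma(t)=\gamma((1-t)^-)$.
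\end{definition}

Variation is additive over adjacent intervals, since refining a partition does
not decrease its sum.

\begin{lemma}\label{lem:measure}
For $\gamma\in TC$ there is a unique Borel measure $\mu_\gamma$ on $[0,1]$ with
$\mu_\gamma([0,t])=V_\gamma(t)$ for all $t$. It satisfies
$\mu_\gamma(\{t\})=d(\gamma(t^-),\gamma(t))$.
\end{lemma}

\begin{proof}
Take a partition of $[0,1]$ whose sum exceeds $V(\gamma)-\eps$. If $(s,t)$
contains none of its points, then adding $s$ and $t$ to it shows that
\[
    0\le V_\gamma(t)-V_\gamma(s)-d(\gamma(s),\gamma(t))\le\eps.
\]
Letting $t\downarrow s$ and then $\eps\to0$, we see that $V_\gamma$ is
right-continuous, so it defines a Lebesgue--Stieltjes measure. Letting
$s\uparrow t$ instead gives the formula for the atoms.
\end{proof}

In particular $\mu_\gamma(\{0,1\})=0$, and $\gamma$ has only countably many
discontinuities. Hence $t\mapsto\gamma(t)$ and $t\mapsto\gamma(t^-)$ are Borel
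maps.

\subsection{Integration along a curve}

\begin{definition}[Symmetrized integral]
For $\gamma\in TC$ and Borel $g\colon X\to[0,\infty]$, put
\[
    \int_\gamma g=\int_{[0,1]}g\circ\gamma\dd\mu_\gamma,
    \qquad
    \sint{\gamma}g=\frac12\Bigl(\int_\gamma g+\int_{\rev\gamma}g\Bigr).
\]
\end{definition}

The next lemma shows that this makes sense and gives a more convenient formula.

\begin{lemma}\label{lem:formula}
Reversal is an involution of $TC$ that exchanges the endpoints of a curve, and
\begin{equation}\label{eq:formula}
    \sint{\gamma}g=\int_{[0,1]}g_\gamma\dd\mu_\gamma,
    \qquad\text{where}\quad
    g_\gamma(t)=\frac{g(\gamma(t^-))+g(\gamma(t))}{2}.
\end{equation}
\end{lemma}

\begin{proof}
The map $t\mapsto\gamma(t^-)$ has left limits $\gamma(t^-)$ and right limits
$\gamma(t)$. Thus $\rev\gamma$ is right-continuous and
$\rev\gamma(t^-)=\gamma(1-t)$. It follows that $\rev\gamma$ runs from $\gamma(1)$
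to $\gamma(0)$, is left-continuous at $1$, and has reversal $\gamma$.

Let $\nu$ be the image of $\mu_\gamma$ under $t\mapsto1-t$. For $s<t$ we have
\[
    d(\rev\gamma(s),\rev\gamma(t))\le\mu_\gamma([1-t,1-s))=\nu((s,t]).
\]
Hence $\rev\gamma\in TC$ and $\mu_{\rev\gamma}((s,t])\le\nu((s,t])$. In
particular $V(\rev\gamma)\le V(\gamma)$, and reversing again shows that the total
masses are equal. The inequalities for $(0,t]$ and $(t,1]$ are therefore
equalities, so $\mu_{\rev\gamma}=\nu$. Consequently
$\int_{\rev\gamma}g=\int g(\gamma(t^-))\dd\mu_\gamma(t)$.
\end{proof}

\begin{example}[Two-point curves]
Let $\gamma_x^y$ equal $x$ on $[0,\frac12)$ and $y$ on $[\frac12,1]$. Then
$V(\gamma_x^y)=d(x,y)$ and
\begin{equation}\label{eq:twopoint}
    \sint{\gamma_x^y}g=\frac{g(x)+g(y)}{2}\,d(x,y).
\end{equation}
\end{example}

\begin{lemma}[Cutting a curve]\label{lem:cut}
Let $\gamma\in TC$ and $t\in(0,1)$, and let $(z,J)$ be either
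$(\gamma(t^-),[0,t))$ or $(\gamma(t),[0,t])$. There are test curves $\gamma'$
from $\gamma(0)$ to $z$ and $\gamma''$ from $z$ to $\gamma(1)$ such that, for
every Borel $g\colon X\to[0,\infty]$,
\[
    \sint{\gamma'}g=\int_J g_\gamma\dd\mu_\gamma,
    \qquad
    \sint{\gamma''}g=\int_{[0,1]\setminus J}g_\gamma\dd\mu_\gamma.
\]
In particular $V(\gamma')=\mu_\gamma(J)$ and
$V(\gamma'')=V(\gamma)-\mu_\gamma(J)$.
\end{lemma}

\begin{proof}
Let $\gamma'$ equal $\gamma$ on $[0,t)$ and $z$ on $[t,1]$. Let $\gamma''$ equal
$z$ on $[0,t)$ and $\gamma$ on $[t,1]$. On $[0,t)$ we have
$\mu_{\gamma'}=\mu_\gamma$ and $\mu_{\gamma''}=0$, and on $(t,1]$ the roles are
exchanged. At $t$, one of the two curves is continuous and the other passes from
$\gamma(t^-)$ to $\gamma(t)$. The latter is $\gamma'$ if $t\in J$, and $\gamma''$
otherwise. Now apply Lemma \ref{lem:measure} and \eqref{eq:formula}.
\end{proof}

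\section{Topology on $TC$}\label{sec:topology}

As in \cite{GK}, the set $TC$ carries the metric
\[
    d_{TC}(\gamma,\eta)=\int_0^1\min\{1,d(\gamma(t),\eta(t))\}\dd t.
\]

\begin{lemma}\label{lem:borel}
The maps $e_t(\gamma)=\gamma(t)$, $\gamma\mapsto V_\gamma(t)$ and
$\gamma\mapsto\sint{\gamma}g$ are Borel on $TC$, for every $t\in[0,1]$ and every
Borel $g\colon X\to[0,\infty]$.
\end{lemma}

\begin{proof}
Let $C\subseteq X^2$ be closed and nonempty, and put
$\phi=\min\{1,\operatorname{dist}(\cdot,C)\}$. For $s,t<1$, right-continuity
gives
\[
    \phi(\gamma(s),\gamma(t))
    =\lim_{n\to\infty}n\int_0^{1/n}\phi(\gamma(s+r),\gamma(t+r))\dd r.
\]
If $s$ or $t$ equals $1$, use $1-r$ in the corresponding place. Each integral is
a Lipschitz function of $\gamma$, so $\{\gamma:(\gamma(s),\gamma(t))\in C\}$ is
Borel. Thus $(e_s,e_t)\colon TC\to X^2$ is Borel. So is
$\gamma\mapsto V_\gamma(t)$, because by right-continuity only partitions with
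rational interior points are needed to compute it.

For bounded continuous $g$, dominated convergence gives
\[
    \int_{[0,1]}g_\gamma\dd\mu_\gamma=\lim_{n\to\infty}\sum_{i=1}^n
    \frac{g(\gamma(\frac{i-1}{n}))+g(\gamma(\frac in))}{2}
    \Bigl(V_\gamma(\tfrac in)-V_\gamma(\tfrac{i-1}{n})\Bigr),
\]
which is a Borel function of $\gamma$. The monotone class theorem extends this
conclusion to bounded Borel $g$, and monotone convergence extends it to all
Borel $g\ge0$.
\end{proof}

\section{Function spaces}\label{sec:spaces}

In this section $f\colon X\to\R$ is a function, and $g,\rho\colon X\to[0,\infty]$
are Borel. We abbreviate $\Delta_\gamma f=|f(\gamma(1))-f(\gamma(0))|$. We recall
three notions of gradient from \cite{GK}, and each defines a space in the same
way. One takes the $p$-integrable functions $f$ that have a gradient in
$L^p(\m)$, with the seminorm
\[
    \|f\|_p+\inf\{\|g\|_p: g\text{ is a gradient of }f\}.
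\]
This seminormed space is marked with a tilde. The space without a tilde is its
quotient by the functions of seminorm zero.

\subsection{$TC$-Newtonian space}

\begin{definition}
The \emph{$p$-modulus} of $\Gamma\subseteq TC^+$ is the infimum of $\|\rho\|_p^p$
over all $\rho$ with $\sint{\gamma}\rho\ge1$ for every $\gamma\in\Gamma$. We call
$g$ an \emph{upper $S$-gradient} of $f$ if
\begin{equation}\label{eq:UG}
    \Delta_\gamma f\le\sint{\gamma}g
\end{equation}
for all $\gamma\in TC^+$, and a \emph{$p$-weak upper $S$-gradient} if
\eqref{eq:UG} fails only on a family of $p$-modulus zero. Measurable functions
and their $p$-weak upper $S$-gradients define $\NTpre(X)$ and $\NT(X)$.
\end{definition}

Note that \eqref{eq:UG} is trivial for constant curves. A family $\Gamma$ has
$p$-modulus zero if and only if
\begin{equation}\label{eq:fuglede}
    \text{there is $\rho\in L^p(\m)$ with }\sint{\gamma}\rho=\infty
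    \text{ for all }\gamma\in\Gamma.
\end{equation}
Indeed, given such a $\rho$, all the functions $\rho/n$ compete in the infimum.
Conversely, one adds up competitors $\rho_n$ with $\|\rho_n\|_p\le2^{-n}$.

\begin{lemma}\label{lem:weak}
The function $g$ is a $p$-weak upper $S$-gradient of $f$ if and only if there is
$\rho\in L^p(\m)$ such that $g+\eps\rho$ is an upper $S$-gradient of $f$ for every
$\eps>0$. Hence the seminorm of $\NTpre(X)$ can be computed with upper
$S$-gradients alone.
\end{lemma}

\begin{proof}
If $g$ is a $p$-weak upper $S$-gradient, take $\rho$ from \eqref{eq:fuglede} for
the family on which \eqref{eq:UG} fails. Conversely, letting $\eps\to0$ gives
\eqref{eq:UG} whenever $\sint{\gamma}\rho<\infty$, and the remaining curves have
$p$-modulus zero by \eqref{eq:fuglede}.
\end{proof}

\begin{proposition}\label{prop:null}
If $f\in\NTpre(X)$ vanishes outside a Borel null set $E$, then $\|f\|_{\NT}=0$.
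\end{proposition}

\begin{proof}
Take an upper $S$-gradient $g\in L^p(\m)$ of $f$ and raise it to $\infty$ on $E$.
Then $f=0$ wherever $g$ is finite. Let $\gamma\in TC^+$ satisfy
$\sint{\gamma}g<\infty$. For $0<\delta<V(\gamma)$ put
$s=\min\{t:V_\gamma(t)\ge\delta\}$, so that
\[
    \mu_\gamma([0,s))\le\delta\le\mu_\gamma([0,s]).
\]
Since $g_\gamma$ is finite $\mu_\gamma$-almost everywhere, some $t\in(0,1)$ with
$t\le s$ has $g(\gamma(t^-))<\infty$, and so $f(\gamma(t^-))=0$. Cutting $\gamma$
at $\gamma(t^-)$ by Lemma \ref{lem:cut}, we obtain
\[
    |f(\gamma(0))|=\Delta_{\gamma'}f\le\int_{[0,s)}g_\gamma\dd\mu_\gamma.
\]
The right-hand side tends to $0$ with $\delta$, by absolute continuity of the
integral. Thus $f(\gamma(0))=0$, and the same argument for $\rev\gamma$ gives
$f(\gamma(1))=0$. By \eqref{eq:fuglede}, $0$ is a $p$-weak upper $S$-gradient of
$f$.
\end{proof}

\subsection{$\widehat{TC}$-Newtonian space}

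Let $\mathcal M^+$ be the set of Borel measures on $TC$ that are concentrated on
$TC^+$. For $\mu\in\mathcal M^+$ put
$\sint{\mu}g=\int_{TC}\bigl(\sint{\gamma}g\bigr)\dd\mu(\gamma)$. By Lemma
\ref{lem:borel}, this integral and the one below are well defined.

\begin{definition}
The \emph{generalized $p$-modulus} of a subset of $\mathcal M^+$ is defined like
the $p$-modulus, with $\sint{\mu}\rho$ in place of $\sint{\gamma}\rho$. We call
$g$ a \emph{generalized $p$-weak upper $S$-gradient} of a Borel function $f$ if
\begin{equation}\label{eq:UGmu}
    \int_{TC}\Delta_\gamma f\dd\mu(\gamma)\le\sint{\mu}g
\end{equation}
for all $\mu\in\mathcal M^+$ outside a family of generalized $p$-modulus zero.
Borel functions and these gradients define $\NHpre(X)$ and $\NH(X)$.
\end{definition}

\begin{proposition}\label{prop:hat}
The space $\NHpre(X)$ consists of the Borel functions in $\NTpre(X)$, and the two
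seminorms agree on it.
\end{proposition}

\begin{proof}
The proofs of \eqref{eq:fuglede} and Lemma \ref{lem:weak} apply word for word
with measures in place of curves. So the seminorm of $\NHpre(X)$ can be computed
with those $g$ that satisfy \eqref{eq:UGmu} for all $\mu\in\mathcal M^+$. These
are exactly the upper $S$-gradients of $f$: take Dirac measures in one direction,
and integrate \eqref{eq:UG} in the other.
\end{proof}

\subsection{Ambrosio--Gigli--Savar\'e-like space}

\begin{definition}
A probability measure $\mu\in\mathcal M^+$ is \emph{$\m$-admissible} if
$\int V\dd\mu<\infty$ and there is a constant $C$ with $(e_t)_\#\mu\le C\m$ on
Borel sets for all $t\in[0,1]$. We call $g$ an \emph{$\m$-upper $S$-gradient} of a
Borel function $f$ if \eqref{eq:UGmu} holds for every $\m$-admissible $\mu$. Borel
functions and these gradients define $\tilde G^{1,p}(X)$ and $G^{1,p}(X)$.
\end{definition}

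\begin{remark}\label{rem:G}
Integrating \eqref{eq:UG} shows that an upper $S$-gradient of a Borel function is
an $\m$-upper $S$-gradient. If a Borel function $f$ vanishes almost everywhere,
then $\|f\|_{G^{1,p}}=0$. Indeed, for $\m$-admissible $\mu$, the bounds on
$(e_0)_\#\mu$ and $(e_1)_\#\mu$ give $\Delta_\gamma f=0$ for $\mu$-almost every
$\gamma$.
\end{remark}

\section{Haj{\l}asz--Sobolev spaces and $TC$-Newtonian spaces}\label{sec:hajlasz}

\begin{definition}
A measurable $g\colon X\to[0,\infty]$ is a \emph{Haj{\l}asz gradient} of $f$ if
\eqref{eq:H} holds for all $x,y$ outside a null set. The space $M^{1,p}(X)$
consists of the classes $f\in L^p(\m)$ that have such a gradient in $L^p(\m)$,
with the norm $\|f\|_p+\inf_g\|g\|_p$. We shall use the equivalent norm
\[
    \|f\|_*=\|f\|_p+2\inf_g\|g\|_p.
\]
\end{definition}

The following theorem does not involve the measure $\m$.

\begin{theorem}\label{thm:curves}
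Let $f\colon X\to\R$, and let $g\colon X\to[0,\infty]$ be Borel.
\begin{enumerate}[label=(\alph*)]
    \item If $2g$ is an upper $S$-gradient of $f$, then \eqref{eq:H} holds for all
    $x,y\in X$.
    \item If \eqref{eq:H} holds for all $x,y\in\{g<\infty\}$, then there is a Borel
    function $\tilde f\colon X\to\R$, equal to $f$ on $\{g<\infty\}$, such that
    $2g$ is an upper $S$-gradient of $\tilde f$.
\end{enumerate}
\end{theorem}

We first treat bounded gradients. This is the heart of the paper.

\begin{lemma}[Halving]\label{lem:halving}
Let $g\colon X\to[0,\infty)$ be bounded and Borel, and suppose that \eqref{eq:H}
holds for all $x,y\in X$. Then $2g$ is an upper $S$-gradient of $f$.
\end{lemma}

\begin{proof}
Put $T(\gamma)=(g(\gamma(0))+g(\gamma(1)))V(\gamma)$ and
$I(\gamma)=2\sint{\gamma}g$. Both are finite. For $\theta\in(0,1]$ consider the
statement
\begin{equation}\tag{$P_\theta$}
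    \Delta_\gamma f\le\theta\,T(\gamma)+(1-\theta)\,I(\gamma)
    \qquad\text{for all }\gamma\in TC.
\end{equation}
By \eqref{eq:H}, $(P_1)$ is true. We show that $(P_\theta)$ implies
$(P_{\theta/2})$. The lemma then follows by letting $n\to\infty$ in
$(P_{2^{-n}})$.

Assume $(P_\theta)$, and let $\gamma$ be a test curve from $x$ to $y$. We may
suppose that $L=V(\gamma)>0$. Cut $\gamma$ at a time $t\in(0,1)$ as in Lemma
\ref{lem:cut}, and write $v=\mu_\gamma(J)$. Then
$I(\gamma')+I(\gamma'')=I(\gamma)$ and
\[
    T(\gamma')+T(\gamma'')
    =\bigl(g(x)+g(z)\bigr)v+\bigl(g(z)+g(y)\bigr)(L-v)
    =g(x)v+g(y)(L-v)+g(z)L.
\]
Add the inequalities $(P_\theta)$ for $\gamma'$ and $\gamma''$, and average over
the two choices of $(z,J)$. With $\bar v(t)=\frac12(V_\gamma(t^-)+V_\gamma(t))$,
this gives
\begin{equation}\label{eq:onecut}
    \Delta_\gamma f\le
    \theta\Bigl[g(x)\bar v(t)+g(y)\bigl(L-\bar v(t)\bigr)+g_\gamma(t)L\Bigr]
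    +(1-\theta)I(\gamma).
\end{equation}
By Fubini's theorem and symmetry,
\[
    2\int\bar v\dd\mu_\gamma
    =(\mu_\gamma\otimes\mu_\gamma)(\{s<t\})
    +(\mu_\gamma\otimes\mu_\gamma)(\{s\le t\})=L^2.
\]
So $\bar v$ has mean $L/2$ with respect to the probability measure $\mu_\gamma/L$
on $(0,1)$. By \eqref{eq:formula}, $g_\gamma L$ has mean $I(\gamma)/2$. The
bracket in \eqref{eq:onecut} therefore has mean
$\frac12T(\gamma)+\frac12I(\gamma)$, and integrating \eqref{eq:onecut} yields
$(P_{\theta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Part (a) follows from \eqref{eq:twopoint}. For (b) we use the truncation from
\cite{JSYY}. The function $f$ is $2k$-Lipschitz on $E_k=\{g\le k\}$. Let $f_k$ be
a $2k$-Lipschitz extension of $f|_{E_k}$ to $X$, and put
\[
    g_k=g\,\one_{E_k}+2k\,\one_{X\setminus E_k}.
\]
The pair $(f_k,g_k)$ satisfies \eqref{eq:H} on all of $X$, because
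$g_k(x)+g_k(y)\ge2k$ unless both points lie in $E_k$. Moreover $g_k$ is bounded,
$g_k\le2g$, and $g_k\to g$ pointwise.

Let $h=\liminf_k f_k$, and let $\tilde f$ equal $h$ where $h$ is finite and $0$
elsewhere. Then $\tilde f$ is Borel and equals $f$ on $\{g<\infty\}$. Let
$\gamma\in TC$ be such that $c=2\sint{\gamma}g$ is finite. By Lemma
\ref{lem:halving} and dominated convergence,
\[
    \limsup_{k\to\infty}\Delta_\gamma f_k
    \le\lim_{k\to\infty}2\sint{\gamma}g_k=c.
\]
Thus $h(\gamma(0))$ and $h(\gamma(1))$ are either both infinite, or both finite
and at distance at most $c$. In either case $\Delta_\gamma\tilde f\le c$.
\end{proof}

\begin{remark}
The constant $2$ in (b) is optimal. Take $X=\{0,1\}\subseteq\R$, $f(x)=x$ and
$g\equiv\frac12$. By \eqref{eq:twopoint}, $Cg$ is not an upper $S$-gradient of $f$
when $C<2$.
\end{remark}

\section{Comparison of spaces}\label{sec:comparison}

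It remains to recover \eqref{eq:H} from an $\m$-upper $S$-gradient. In \cite{GK}
this is done with the Lebesgue differentiation theorem, which is where doubling
enters. Averaging over sets on which $f$ and $g$ are almost constant makes that
theorem unnecessary.

\begin{theorem}\label{thm:plans}
Let $X$ be separable, and let $\m$ be Borel regular and $\sigma$-finite. If
$g\in L^p(\m)$ is an $\m$-upper $S$-gradient of a Borel function
$f\colon X\to\R$, then $g/2$ is a Haj{\l}asz gradient of $f$.
\end{theorem}

\begin{proof}
Define $\Phi(x)=(x,f(x),g(x))\in X\times\R^2$ on $\{g<\infty\}$, and fix a
countable base of $X\times\R^2$. Remove from $\{g<\infty\}$ those preimages under
$\Phi$ of basic open sets that are null. The remaining set $Z$ has null
complement. For every $x\in Z$ and $\eps>0$, the Borel set
\[
    U_\eps(x)=\{w\in X: d(w,x)<\eps,\ |f(w)-f(x)|<\eps,\ |g(w)-g(x)|<\eps\}
\]
has positive measure.

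Let $x,y\in Z$ and $0<2\eps<d(x,y)$. Choose Borel sets $A\subseteq U_\eps(x)$ and
$B\subseteq U_\eps(y)$ of finite positive measure. Since $X$ is separable, the
normalized product of $\m|_A$ and $\m|_B$ is a Borel probability measure on
$X^2$. Let $\mu$ be its image under the continuous map $(w,z)\mapsto\gamma_w^z$.
Each $(e_t)_\#\mu$ equals $\m|_A/\m(A)$ or $\m|_B/\m(B)$, and
$0<V\le d(x,y)+2\eps$ holds $\mu$-almost everywhere. So $\mu$ is
$\m$-admissible, and \eqref{eq:UGmu} and \eqref{eq:twopoint} give
\[
    |f(x)-f(y)|-2\eps\le\frac{g(x)+g(y)+2\eps}{2}\,\bigl(d(x,y)+2\eps\bigr).
\]
Let $\eps\to0$.
\end{proof}

We can now prove the main theorem. All maps below are the natural ones, which
preserve the class of a function in $L^p(\m)$. The symbol $\hookrightarrow$
denotes a bounded linear injection, and $\cong$ denotes an isomorphism of normed
spaces.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a metric space with a Borel measure $\m$, and let
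$p\in[1,\infty)$.
\begin{enumerate}
    \item We have $\NH(X)\hookrightarrow\NT(X)$ and
    $\NH(X)\hookrightarrow M^{1,p}(X)$. The map $\NT(X)\to M^{1,p}(X)$ is bounded,
    and its kernel consists of the classes of functions that vanish almost
    everywhere.
    \item If $\m$ is Borel regular, then
    \[
        \NH(X)\cong\NT(X)\cong M^{1,p}(X)\hookrightarrow G^{1,p}(X).
    \]
    \item If $\m$ is Borel regular and doubling, or more generally if $\m$ is
    Borel regular and $\sigma$-finite and $X$ is separable, then
    \[
        \NH(X)\cong\NT(X)\cong M^{1,p}(X)\cong G^{1,p}(X).
    \]
\end{enumerate}
All the isomorphisms are isometries when $M^{1,p}(X)$ is normed by $\|\cdot\|_*$.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:hat}, $\NH(X)$ embeds isometrically in $\NT(X)$.
Lemma \ref{lem:weak} and Theorem \ref{thm:curves}(a) give
\begin{equation}\label{eq:lower}
    \|f\|_*\le\|f\|_{\NT}\qquad\text{for all }f\in\NTpre(X).
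\end{equation}
So the map $\NT(X)\to M^{1,p}(X)$ is well defined and bounded. Its kernel is as
stated, because elements of $M^{1,p}(X)$ are classes in $L^p(\m)$. By Proposition
\ref{prop:null}, the kernel contains no nonzero class with a Borel
representative. Hence $\NH(X)\to M^{1,p}(X)$ is injective.

(2) Every null set now lies in a Borel null set, so Proposition \ref{prop:null}
shows that $\NT(X)\to M^{1,p}(X)$ is injective.

Let $f\colon X\to\R$ represent an element of $M^{1,p}(X)$, and let $g\in L^p(\m)$
satisfy \eqref{eq:H} outside a Borel null set $E$. For each rational $q>0$, choose
a Borel set $B_q\supseteq\{g>q\}$ of the same measure as $\{g>q\}$. This measure
is finite, so $B_q\setminus\{g>q\}$ is null. Hence
\[
    g'=\sup_q q\,\one_{B_q}+\infty\,\one_E
\]
is Borel, $g'\ge g$ everywhere, and $g'=g$ almost everywhere. Theorem
\ref{thm:curves}(b) applies to $(f,g')$. It gives a Borel function $\tilde f$,
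equal to $f$ almost everywhere, with upper $S$-gradient $2g'$. Thus the
composition of the injections
\[
    \NH(X)\to\NT(X)\to M^{1,p}(X)
\]
is onto, and both are bijections. We also have
$\|\tilde f\|_{\NT}\le\|f\|_p+2\|g\|_p$, and by injectivity the class of
$\tilde f$ does not depend on $g$. Taking the infimum over $g$ and using
\eqref{eq:lower}, we get $\|\tilde f\|_{\NT}=\|f\|_*$.

By Remark \ref{rem:G}, $\tilde f$ defines a class in $G^{1,p}(X)$ that depends
only on the class of $f$ in $L^p(\m)$, and
\begin{equation}\label{eq:G}
    \|f\|_p\le\|\tilde f\|_{G^{1,p}}\le\|f\|_*.
\end{equation}
Therefore $M^{1,p}(X)\hookrightarrow G^{1,p}(X)$.

(3) Let $f\in\tilde G^{1,p}(X)$. By Theorem \ref{thm:plans}, $f\in M^{1,p}(X)$ and
$\|f\|_*\le\|f\|_{G^{1,p}}$. The Borel functions $f$ and $\tilde f$ agree almost
everywhere, so by Remark \ref{rem:G} they define the same element of
$G^{1,p}(X)$. Hence the embedding from (2) is onto, and by \eqref{eq:G} it is an
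isometry.
\end{proof}

\end{document}
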